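\documentclass[11pt]{article}
\usepackage[top=27mm, bottom=27mm, left=22mm, right=22mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{construction}[theorem]{Construction}
\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}\newcommand{\cG}{\mathcal G}\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}\newcommand{\cK}{\mathcal K}\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}\newcommand{\R}{\mathbb R}\newcommand{\E}{\mathbb E}
\newcommand{\sd}{\mathbin{\triangle}}

\begin{document}

\title{Uniform union-free hypergraphs: the exceptional cases}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Let $U_t(n,r)$ be the largest size of an $r$-uniform hypergraph on $n$ vertices in which different sets of at most $t$ edges have different unions. For $t\ge3$, Liu, Shangguan, and Zhang showed that the upper bound coming from cover-free hypergraphs is asymptotically sharp outside three infinite families of parameters and one sporadic pair. We decide its sharpness in all of these cases: it is sharp for $U_{r-1}(n,r)$ and $U_4(n,7)$, and it is not sharp for $U_r(n,r)$ and $U_3(n,2k-1)$. We also prove that $U_3(n,2k-1)=n^{k-o(1)}$ for every $k\ge3$, where the previous lower bound had exponent $k-1/2$. This completes the proof that $U_t(n,r)=n^{\lceil r/(t-1)\rceil-o(1)}$ for all $t,r\ge3$. Finally, we determine the asymptotics of $U_2(n,3s)$ for every $s$, which were known only for $s=1$.
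\end{abstract}

\section{Introduction}

\noindent A basic question about a degenerate hypergraph Tur\'an problem is to find the exponent of its extremal function, and then the leading constant. We consider both questions for union-free hypergraphs. An $r$-uniform hypergraph, or {\it $r$-graph}, is {\it $t$-union-free} if a set of at most $t$ of its edges is determined by its union. We write $U_t(n,r)$ for the largest size of such an $r$-graph on $n$ vertices. The notion goes back to Kautz and Singleton \cite{KS}, and the case $t=2$ was raised as an extremal problem by Bollob\'as and Erd\H{o}s (see \cite{Erd}).

An $r$-graph is {\it $t$-cover-free} if none of its edges lies in the union of at most $t$ other edges \cite{KS,EFF}. Let $F_t(n,r)$ be the corresponding extremal function. Every $(t+1)$-cover-free hypergraph is $(t+1)$-union-free, and every $(t+1)$-union-free hypergraph is $t$-cover-free, so
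\begin{equation}\label{eq:sandwich}
F_{t+1}(n,r)\le U_{t+1}(n,r)\le F_t(n,r).
\end{equation}
For $t\ge2$, write $r=tk-a$ with $k=\lceil r/t\rceil$ and $0\le a\le t-1$. Frankl and F\"uredi \cite{FF87} proved that
\begin{equation}\label{eq:FF}
F_t(n,r)=(c(t,r)+o(1))\,n^k,\qquad c(t,r):=\frac1{k!}\cdot\frac1{\binom rk-m(r,k,t-a-1)},
\end{equation}
where $m(r,k,\lambda)$ is the largest size of a $k$-graph on $r$ vertices with matching number at most $\lambda$. When $r\le t$ this gives $U_{t+1}(n,r)=\Theta(n)$, so we assume that $r\ge t+1$, that is, $k\ge2$.

Shangguan and Tamo \cite{ST} showed that $U_{t+1}(n,r)=\Omega(n^{r/t})$, with an extra logarithmic factor for some parameters. Recently Liu, Shangguan, and Zhang proved that the upper bound in \eqref{eq:sandwich} is usually the truth.

\begin{theorem}[{\cite[Theorem 1.1]{LSZ}}]\label{thm:LSZ}
Let $t\ge2$, $r\ge t+1$ and $k=\lceil r/t\rceil$. Then $U_{t+1}(n,r)=(c(t,r)+o(1))n^k$, except possibly when $r=t+1$, or $r=t+2$, or $(t,r)=(3,7)$, or $t=2$ and $r$ is odd.
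\end{theorem}

The following was known about the excluded cases. F\"uredi and Ruszink\'o \cite{FR} proved that $U_r(n,r)\ge n^{2-o(1)}$ for $r\ge4$ and conjectured that $U_r(n,r)=o(n^2)$. Kong, Shangguan, and Wang \cite{KSW} then proved that $U_3(n,3)\ge n^2\exp(-O((\log n)^{2/3}))$. For $r=t+2$, the bounds \eqref{eq:sandwich} differ by a constant factor. To our knowledge, the best lower bounds for $U_4(n,7)$ and for $U_3(n,2k-1)$ with $k\ge3$ had exponents $7/3$ and $k-1/2$, against upper bounds with exponents $3$ and $k$.

Our first result says exactly when the formula of Theorem~\ref{thm:LSZ} holds. Call $(t,r)$ {\it exceptional} if $r=t+1$, or if $t=2$ and $r$ is odd.

\begin{theorem}\label{thm:main}
Let $t\ge2$, $r\ge t+1$ and $k=\lceil r/t\rceil$.
\begin{itemize}
\item[(i)] If $(t,r)$ is not exceptional, then $U_{t+1}(n,r)=(c(t,r)+o(1))n^k$. In particular,
$$\lim_{n\to\infty}\frac{U_{t+1}(n,t+2)}{n^2}=\frac1{t(t+1)}\qquad\text{and}\qquad\lim_{n\to\infty}\frac{U_4(n,7)}{n^3}=\frac1{210}.$$
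\item[(ii)] If $(t,r)$ is exceptional, then $U_{t+1}(n,r)\le\big(\frac t{t+1}\,c(t,r)+o(1)\big)n^k$.
\end{itemize}
\end{theorem}

Our second result shows that the exponent in \eqref{eq:FF} is nevertheless correct for $3$-union-free hypergraphs of odd uniformity.

\begin{theorem}\label{thm:odd}
For every $k\ge4$ there is a constant $C$ such that, for all sufficiently large $n$,
$$U_3(n,2k-1)\ge n^k\exp\big(-C\sqrt{\log n}\big).$$
Moreover, $U_3(n,5)\ge n^3\exp(-O((\log n)^{2/3}))$.
\end{theorem}

Together with the lower bounds on $U_r(n,r)$ from \cite{FR,KSW}, these two theorems give the exponent with no exceptions.

\begin{corollary}
For all $t\ge3$ and $r\ge3$ we have $U_t(n,r)=n^{\lceil r/(t-1)\rceil-o(1)}$.
\end{corollary}

We do not determine the $n^{o(1)}$ factor for exceptional pairs. In particular, the conjecture of F\"uredi and Ruszink\'o remains open.

Theorem~\ref{thm:LSZ} does not address $2$-union-free hypergraphs. Frankl and F\"uredi \cite{FF86} proved that $U_2(n,r)=\Theta(n^{\lceil4r/3\rceil/2})$, but the leading constant was known only for $r=3$ \cite{FF84} and $r=4$ \cite{FF86}. The bound $U_2(n,3s)\ge(1-o(1))\binom n{2s}/\binom{3s}s$ is announced in \cite[Section 5]{LSZ}. We find the constant whenever $3$ divides $r$.

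\begin{theorem}\label{thm:two}
For every $s\ge1$,
$$U_2(n,3s)=(1+o(1))\,\frac1{\mu_s}\cdot\frac{\binom n{2s}}{\binom{3s}s},\qquad\text{where}\quad\mu_s:=\min_{d\in\{1,2,\dots\}}\left(\frac1d+\frac{d-1}{\binom{2s}s}\right).$$
\end{theorem}

For example, $U_2(n,6)=(1/240+o(1))n^4$. The factor $1/\mu_s$ exceeds $1$ for all $s\ge2$, and it is asymptotic to $\frac12\binom{2s}s^{1/2}$ as $s\to\infty$.

\paragraph{Idea of the proof.} For Theorems~\ref{thm:main}(i) and~\ref{thm:two} we follow the strategy of \cite{LSZ} and pack copies of a fixed hypergraph by means of conflict-free matchings \cite{DP,GJKKL}. Similar strategies are used for the Brown--Erd\H{o}s--S\'os problem \cite{GJKKLP,CHL}. For $r=t+2$ the fixed hypergraph is a cone over a hypergraph of large girth. For Theorem~\ref{thm:two} it is formed from cosets in a finite group, in the spirit of Otto's acyclic groups \cite{Otto}, and we pack the symmetric differences of its edges along with its shadow.

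Theorem~\ref{thm:odd} needs a different approach, since a random-like hypergraph with $n^k$ edges has about $n^{k+1}$ forbidden configurations. We build each edge in layers. A layer is a word of a linear code, translated by a random function of the earlier layers and restricted to have a prescribed Gram matrix. The Gram condition is a form of Behrend's sphere argument \cite{Beh}. It excludes the triangles studied by Ruzsa and Szemer\'edi \cite{RS} and by Alon and Shapira \cite{AS}, and the random translations make all other forbidden configurations rare. The closest earlier construction is that of Kong, Shangguan, and Wang \cite{KSW} for $k=2$. It also works in layers and examines the first layer at which a configuration is nonconstant, but it uses an explicit cubic term where we use random translations.

\paragraph{Organization.} Section~\ref{sec:prelim} collects the tools we need, and Section~\ref{sec:packing} contains the packing lemma. Theorems~\ref{thm:main}, \ref{thm:odd} and~\ref{thm:two} are proved in Sections~\ref{sec:main}, \ref{sec:odd} and~\ref{sec:two}, respectively. Section~\ref{sec:conclusion} discusses what remains open.

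\section{Preliminaries}\label{sec:prelim}

\noindent We identify a hypergraph with its edge set and write $\sd$ for symmetric difference. The {\it $k$-shadow} $\sigma_k(\cF)$ is the family of $k$-sets that lie in an edge of $\cF$. A subset of an edge is {\it own} if it lies in no other edge.

\paragraph{Overlaps and collisions.} The {\it overlap} of finite sets $X_1,\dots,X_\ell$ is $\sum_i|X_i|-|\bigcup_iX_i|$. A vertex that lies in exactly $j\ge1$ of the sets contributes $j-1$ to it. Comparing contributions gives the following.

\begin{fact}\label{fact:mono}
If $X_i\subseteq V_i$ for all $i$, then the overlap of the $X_i$ is at most the overlap of the $V_i$. If they are equal, then $X_i\cap X_j=V_i\cap V_j$ for all $i\ne j$.
\end{fact}

A {\it $t$-collision} is a pair of distinct families $\cA,\cB$, of at most $t$ edges each, with the same union.

\begin{fact}\label{fact:coll}
Let $\cA,\cB$ be a $(t+1)$-collision in a $t$-cover-free $r$-graph, and let $q=|\cA\setminus\cB|$. Then $|\cA|=|\cB|=t+1$. The $t+1+q$ edges of $\cA\cup\cB$ have overlap at least $qr$, with equality only if the edges of $\cA$ are pairwise disjoint.
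\end{fact}

\begin{proof}
We may assume that some edge of $\cA$ is not in $\cB$. It is covered by $\cB$, so $|\cB|=t+1$. Hence $\cB\not\subseteq\cA$, and so $|\cA|=t+1$ as well. The rest holds because the common union has at most $(t+1)r$ vertices, with equality only if the edges of $\cA$ are disjoint.
\end{proof}

\paragraph{Conflict-free matchings.} We use the following special case of a theorem of Delcourt and Postle; a similar result was proved independently in \cite{GJKKL}. The two further hypotheses in \cite{DP} concern conflicts of size two and follow from (i).

\begin{lemma}[{\cite[Corollary 1.17]{DP}}]\label{lem:DP}
For all $h,e\ge2$ and $\beta>0$ there are $D_0$ and $\alpha>0$ such that the following holds for $D\ge D_0$. Let $\cG$ be an $h$-uniform multi-hypergraph with degrees at most $D$ and codegrees at most $D^{1-\beta}$. Suppose that certain matchings of $\cG$, of sizes between $2$ and $e$, are designated as conflicts, and that
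\begin{itemize}
\item[(i)] each edge lies in at most $D^{1-\beta}$ conflicts of size $2$, and in at most $\alpha D^{\ell-1}\log D$ conflicts of size $\ell$ for $3\le\ell\le e$;
\item[(ii)] for $2\le j<\ell\le e$, any $j$ edges lie in at most $D^{\ell-j-\beta}$ conflicts of size $\ell$.
\end{itemize}
Then $\cG$ has a matching of size at least $(1-D^{-\alpha})|\cG|/D$ that contains no conflict.
\end{lemma}

We also use McDiarmid's inequality \cite{McD}: if a function of independent random variables changes by at most $c_i$ when the $i$th variable is changed, then it deviates from its mean by at least $\lambda$ with probability at most $2\exp(-2\lambda^2/\sum_ic_i^2)$.

\section{Locally sparse packings with splits}\label{sec:packing}

\noindent For even $k$, a {\it split} of a $k$-set is an unordered partition of it into two halves. A $k$-set has $\frac12\binom k{k/2}$ splits. The next lemma extends \cite[Lemma 3.1]{LSZ} in two ways: it packs splits as well as $k$-sets, and it restricts the case of equality in the sparsity condition.

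\begin{lemma}\label{lem:pack}
Let $m>k\ge2$, $e\ge2$ and $\epsilon>0$. Let $\cJ\subseteq\binom{[m]}k$ with $|\cJ|\ge2$, and let $\cS$ be a set of splits of distinct members of $\binom{[m]}k\setminus\cJ$. Put $w=|\cJ|+2|\cS|/\binom k{k/2}$; for odd $k$ we require $\cS=\emptyset$ and put $w=|\cJ|$. For all sufficiently large $n$ there are $N\ge(1-\epsilon)\binom nk/w$ injections $\phi_i:[m]\to[n]$, with images $V_i$, such that
\begin{itemize}
\item[(i)] for $i\ne j$, no member of $\phi_i(\cJ)$ is contained in $V_j$;
\item[(ii)] for $i\ne j$, the sets $\phi_i(\cS)$ and $\phi_j(\cS)$ are disjoint;
\item[(iii)] for $2\le\ell\le e$, any $\ell$ of the $V_i$ have overlap at most $(\ell-1)k$, and if equality holds then two of them share exactly $k$ vertices.
\end{itemize}
\end{lemma}

We always apply the lemma in the following way.

\begin{construction}\label{con:pack}
Let $r>k$ and let $\cF$ be a nonempty $r$-graph on $[m]$. Apply Lemma~\ref{lem:pack} with $\cJ=\sigma_k(\cF)$, put $\cF_i=\phi_i(\cF)$, and let $\cH=\bigcup_i\cF_i$.
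\end{construction}

The hypergraph $\cH$ has two useful properties.
\begin{itemize}
\item[(P1)] An edge of $\cF_i$ has at most $k-1$ vertices in $V_j$ for $j\ne i$. In particular, $|\cH|=N|\cF|$.
\item[(P2)] Let $2\le\ell\le e$ and let $X_1,\dots,X_\ell$ be subsets of $\ell$ different sets $V_i$. Then their overlap is at most $(\ell-1)k$. The inequality is strict if all but at most one of them are edges of the corresponding copies $\cF_i$.
\end{itemize}
Property (P1) restates (i). The inequality in (P2) follows from (iii) and Fact~\ref{fact:mono}. If equality holds, the same two statements show that two of the sets share $k$ vertices, and by (P1) neither of these is an edge of its copy.

\subsection{Proof of Lemma~\ref{lem:pack}}

\noindent Fix a small $\gamma>0$. As in \cite{LSZ}, we start with a random coloring. Independently color each $k$-subset of $[n]$ blue, red or green, with probabilities
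$$p_1=(1-\gamma)\frac{|\cJ|}w,\qquad p_2=(1-\gamma)\frac{w-|\cJ|}w,\qquad\gamma.$$
Call an injection $\phi:[m]\to[n]$ {\it proper} if it sends the members of $\cJ$ to blue sets, the sets underlying $\cS$ to red sets, and all other $k$-subsets of $[m]$ to green sets. This has a probability $\pi>0$ that does not depend on $\phi$ or $n$. Let $\cG$ be the multi-hypergraph whose vertices are the blue sets and the splits of red sets, with one edge $\phi(\cJ)\cup\phi(\cS)$ for each proper $\phi$.

Let $I=n!/(n-m)!$, so that $\E|\cG|=\pi I$. A given $k$-set belongs to $\phi(\cJ)$ for $|\cJ|I/\binom nk$ injections. If $\cS\ne\emptyset$, a given split belongs to $\phi(\cS)$ for $(w-|\cJ|)I/\binom nk$ injections. Hence every potential vertex of $\cG$, conditioned on its underlying $k$-set $K$ having the required color, has expected degree
$$D'=\frac{w\pi I}{(1-\gamma)\binom nk}=\Theta(n^{m-k}).$$
Recoloring a $k$-set with $j\ge1$ vertices outside $K$ changes this degree by $O(n^{m-k-j})$, and there are $O(n^j)$ such sets. The squares of these changes sum to $O(n^{2(m-k)-1})$. By McDiarmid's inequality, the degree exceeds $D:=(1+\gamma)D'$ with probability $e^{-\Omega(n)}$. Recoloring one set changes $|\cG|$ by $O(n^{m-k})$, so $|\cG|$ is concentrated too. Fix a coloring for which all degrees are at most $D$ and $|\cG|\ge(1-\gamma)\pi I$. Two vertices in a common edge of $\cG$ have different underlying $k$-sets, so all codegrees are $O(n^{m-k-1})$.

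Define the overlap of a set of edges of $\cG$ to be that of the images of their injections. A matching of size $2\le\ell\le e$ is a conflict if
\begin{itemize}
\item[(a)] its overlap exceeds $(\ell-1)k$, while any $j$ of its edges, $1\le j<\ell$, have overlap at most $(j-1)k$; or
\item[(b)] $\ell\ge3$ and its overlap equals $(\ell-1)k$, while any $j$ of its edges, $2\le j<\ell$, have overlap less than $(j-1)k$.
\end{itemize}
Consider $j<\ell$ edges of a conflict of size $\ell$. The other images add at most $(\ell-j)(m-k)-1$ vertices to their union, unless $j=1$ and the conflict has type (b), in which case they add $(\ell-1)(m-k)$. So any $j$ edges lie in $O(n^{(\ell-j)(m-k)-1})$ conflicts of size $\ell$, except that for $\ell\ge3$ a single edge lies in $O(D^{\ell-1})$ of them. Thus Lemma~\ref{lem:DP} applies with $\beta=1/(2(m-k))$. For small $\gamma$ and large $n$ it gives a conflict-free matching $\phi_1,\dots,\phi_N$ with
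$$N\ge(1-o(1))\frac{(1-\gamma)^2}{1+\gamma}\cdot\frac{\binom nk}w\ge(1-\epsilon)\frac{\binom nk}w.$$

Every blue subset of $V_j$ belongs to $\phi_j(\cJ)$, so (i) and (ii) hold because we have a matching. A minimal family violating the inequality in (iii) would be a conflict of type (a). If a family attains equality, take a minimal subfamily of size at least two that does so. It is not a conflict of type (b), so it has size two. This proves (iii). \qed

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

\noindent By \eqref{eq:sandwich}, \eqref{eq:FF} and Theorem~\ref{thm:LSZ}, part (i) only requires lower bounds for $r=t+2$ and for $(t,r)=(3,7)$. Since $m(t+2,2,1)=t+1$ and $m(7,3,0)=0$, the constants to be attained are $c(t,t+2)=1/(t(t+1))$ and $c(3,7)=1/210$.

\subsection{The case $r=t+2$}

\noindent Fix $\epsilon>0$. Let $\cK$ be a $(t+1)$-graph with $|V(\cK)|\le\epsilon|\cK|$ and no Berge cycle of length between $2$ and $2t+2$. It exists because there are uniform hypergraphs of arbitrarily large girth and chromatic number \cite{EH}, and these have subhypergraphs of large minimum degree. Add a new vertex $z$, the {\it apex}, and let $\cF=\{K\cup\{z\}:K\in\cK\}$. Then $|\sigma_2(\cF)|\le(\binom{t+1}2+\epsilon)|\cF|$. Construction~\ref{con:pack} with $k=2$, $e=2t+2$ and $\cS=\emptyset$ gives a $(t+2)$-graph $\cH$ with
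$$|\cH|\ge(1-\epsilon)\frac{\binom n2}{\binom{t+1}2+\epsilon}.$$
It remains to show that $\cH$ is $(t+1)$-union-free.

Any $j\le2t+2$ edges of $\cK$ have an acyclic incidence graph, and so have overlap at most $j-1$. Thus $j$ edges of one copy $\cF_i$ have overlap at most $2(j-1)$. The overlap of a set of edges of $\cH$ is the sum of the overlaps within the copies, plus the overlap of the unions formed within the copies. By (P2),
\begin{equation}\label{eq:cone}
\text{any $\ell\le2t+2$ edges of $\cH$ have overlap at most $2(\ell-1)$.}
\end{equation}

For $A\in\cF_i$, let $A^-$ be $A$ without the apex of $\cF_i$. By (P1) and the linearity of $\cK$, every other edge of $\cH$ has at most one vertex in $A^-$. Since $|A^-|=t+1$, the hypergraph $\cH$ is $t$-cover-free. Suppose that $\cA,\cB$ is a $(t+1)$-collision. If $A\in\cA\setminus\cB$, then each of the $t+1$ edges of $\cB$ has exactly one vertex in $A^-$, and these vertices are distinct. The same holds with $\cA$ and $\cB$ exchanged.

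Let $q=|\cA\setminus\cB|$. Fact~\ref{fact:coll} and \eqref{eq:cone} give $q(t+2)\le2(t+q)$, so $q\le2$. If $q=2$, the edges of $\cA$ are pairwise disjoint. This is impossible, because $\cA\cap\cB$ contains $t-1\ge1$ edges and each of them meets the edges of $\cA\setminus\cB$.

Hence $\cA=\cC\cup\{A\}$ and $\cB=\cC\cup\{B\}$, with $A\in\cF_i$, say. Let $x$ be the vertex of $B$ in $A^-$. Every $C\in\cC$ contains a vertex $a_C\in A^-\setminus B$ and a vertex $b_C\in B^-\setminus A$. Some edge of $\cB$ contains the apex of $\cF_i$. It then has two vertices in $V_i$, so it belongs to $\cF_i$ by (P1). If this edge is $B$, then every $C\in\cC$ has the two vertices $a_C,b_C$ in $V_i$. If it is some $C\in\cC$, then $B$ has the two vertices $x,b_C$ in $V_i$. In both cases $A,B,C\in\cF_i$ for some $C\in\cC$. The distinct vertices $x,a_C,b_C$, none of which is the apex, now give a Berge triangle in $\cK$, a contradiction. \qed

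\subsection{The case $(t,r)=(3,7)$}

\noindent Apply Construction~\ref{con:pack} with $k=3$, $e=8$, $\cS=\emptyset$ and $\cF$ a single $7$-set. We obtain a $7$-graph $\cH$ with $(1-o(1))\binom n3/35$ edges. By (P2),
\begin{equation}\label{eq:girth}
\text{any $\ell$ edges of $\cH$, $2\le\ell\le8$, have overlap at most $3\ell-4$.}
\end{equation}
(Such an $\cH$ is a partial Steiner system of high girth, whose existence is known from \cite{DP,GJKKL}.) We show that \eqref{eq:girth} implies that $\cH$ is $4$-union-free.

Two edges share at most two vertices, so $\cH$ is $3$-cover-free. Let $\cA,\cB$ be a $4$-collision and $q=|\cA\setminus\cB|$. Fact~\ref{fact:coll} and \eqref{eq:girth} give $7q\le3q+8$, so $q\le2$. If $q=2$, the edges of $\cA$ are pairwise disjoint. An edge of $\cA\setminus\cB$ is then covered by the two edges of $\cB\setminus\cA$, which is impossible. If $q=1$, there are five distinct edges with $A\sd B\subseteq C_1\cup C_2\cup C_3$. They span at most $21+|A\cap B|\le23$ vertices, so their overlap is at least $12$. This contradicts \eqref{eq:girth} and completes the proof of Theorem~\ref{thm:main}(i). \qed

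\subsection{The exceptional cases}

\noindent Let $(t,r)$ be exceptional. Then $r=t(k-1)+1$ with $t=2$ or $k=2$, and $c(t,r)=1/(k!\binom rk)$. Put $h=r-k+1$, so that $h=k$ if $t=2$ and $h=t$ if $k=2$. In both cases $\binom h{k-1}=h$.

Take a $(t+1)$-union-free $r$-graph on $[n]$, and discard the at most $\binom n{k-1}$ edges that have an own $(k-1)$-subset. Call the remaining hypergraph $\cH$. Any two of its edges $A,B$ share at most $k-1$ vertices. Otherwise $|A\setminus B|\le(t-1)(k-1)$, so $A\setminus B$ is covered by $t-1$ subsets of $A$ that are not own, and $A$ is covered by at most $t$ other edges of the original hypergraph.

For a $(k-1)$-set $Y$, let $d(Y)$ be its degree in $\cH$. Call a $k$-set {\it missing} if it lies in no edge of $\cH$. Given an ordered pair of edges $(A,B)$ with $|A\cap B|=k-1$, a {\it cross set} consists of $k-1$ vertices of $A\setminus B$ and one vertex of $B\setminus A$. There are $h^2$ cross sets. We count the number $T$ of triples $(A,B,W)$ in which $W$ is a missing cross set of $(A,B)$.

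No edge containing a cross set of $(A,B)$ or $(B,A)$ equals $A$ or $B$. So if $A\sd B$ is partitioned into $t$ such sets, one of them must be missing, since otherwise we obtain a $(t+1)$-collision. If $k=2$, the $t^2$ cross sets of $(A,B)$ form $t$ such partitions. If $t=2$, complementation in $A\sd B$ pairs the cross sets of $(A,B)$ with those of $(B,A)$. In either case,
$$T\ge\frac{h^2}t\sum_Yd(Y)(d(Y)-1).$$

For an upper bound, first choose the $(k-1)$-set $Z=W\cap A$, and then $A$ in $d(Z)$ ways. The remaining vertex $v$ of $W$ has at most $n-hd(Z)$ choices, since $W$ is missing. The set $A\cap B\subseteq A\setminus Z$ has $\binom h{k-1}=h$ choices, and together with $v$ it determines $B$. Thus $T\le h\sum_Zd(Z)(n-hd(Z))$. Comparing the two bounds gives
$$\frac{t+1}t\,h\sum_Yd(Y)^2\le(n+h)\sum_Yd(Y).$$
By the Cauchy--Schwarz inequality,
$$\binom r{k-1}|\cH|=\sum_Yd(Y)\le\frac t{t+1}\cdot\frac{n+h}h\binom n{k-1}.$$
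Since $h\binom r{k-1}=k\binom rk$, this proves Theorem~\ref{thm:main}(ii). \qed

\section{Proof of Theorem~\ref{thm:odd}}\label{sec:odd}

\noindent Throughout this section $k\ge3$ and $r=2k-1$, and implicit constants depend only on $k$. We start from a generic linear code. Condition (ii) below is a version of the MDS(3) property of \cite{BGM}.

\begin{lemma}\label{lem:generic}
There is an integer $r\times k$ matrix $L$ with the following properties.
\begin{itemize}
\item[(i)] Any $k$ rows of $L$ are linearly independent.
\item[(ii)] Let $I_0,I_1,I_2,I_3\subseteq[r]$ be pairwise disjoint, with $|I_0|+|I_a|\le k$ for $a=1,2,3$. Consider the triples $u_1,u_2,u_3\in\R^k$ such that $u_1+u_2+u_3=0$ and each $Lu_a$ vanishes on $I_0\cup I_a$. They form a space of dimension at most $\max\{0,\,2k-2|I_0|-|I_1|-|I_2|-|I_3|\}$.
\end{itemize}
\end{lemma}

\begin{construction}\label{con:layers}
Let $d_1,\dots,d_m$ be positive integers, and put
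$$q_j=2^{d_j^2},\qquad Q=q_1\cdots q_m,\qquad\Lambda=d_1+\dots+d_m.$$
Let $M_j$ and $Z_j$ be the sets of $k\times d_j$ and $r\times d_j$ matrices, respectively, with entries in $[2^{d_j}]$. Let $G_j$ be a most frequent value of $(z+Lu)(z+Lu)^{\top}$ over $(z,u)\in Z_j\times M_j$.

Let $\cW_0$ consist of the empty word. Given $\cW_{j-1}$, choose $z_w\in Z_j$ uniformly and independently for each $w\in\cW_{j-1}$, and let
$$\cW_j=\{(w,x):\ w\in\cW_{j-1},\ x\in z_w+LM_j,\ xx^{\top}=G_j\}.$$
A word of $\cW_j$ is thus a sequence of $j$ matrices, called its layers. We regard it as an edge of an $r$-partite $r$-graph: its vertex in part $i$ is the sequence of the $i$th rows of its layers.
\end{construction}

The entries of $z+Lu$ are $O(2^{d_j})$, so its Gram matrix takes $2^{O(d_j)}$ values. Also $|M_j|=q_j^k$, and $u\mapsto Lu$ is injective. It follows that
\begin{equation}\label{eq:size}
|V(\cW_m)|\le2^{O(\Lambda)}Q,\qquad|\cW_j|\le(q_1\cdots q_j)^k,\qquad\E|\cW_m|\ge2^{-O(\Lambda)}Q^k.
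\end{equation}
The next two lemmas hold for every outcome of the random choices.

\begin{lemma}\label{lem:disjoint}
For every $j$, every $3$-collision in $\cW_j$ consists of two disjoint families of three words.
\end{lemma}

\begin{lemma}\label{lem:branch}
For every $3$-collision in $\cW_m$ and every $j$, the prefixes of length $j$ of its six words are either all equal or pairwise distinct.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:odd}]
We first count collisions. For $\ell\le j\le m$, let $Y_{\ell,j}$ be the number of sextuples $(A_1,A_2,A_3,B_1,B_2,B_3)$ in $\cW_j$ with $\bigcup_aA_a=\bigcup_aB_a$ whose prefixes of length $\ell-1$ are all equal and whose prefixes of length $\ell$ are pairwise distinct. By Lemmas~\ref{lem:disjoint} and~\ref{lem:branch}, $\cW_m$ has at most $\sum_\ell Y_{\ell,m}$ collisions. Clearly $Y_{\ell,\ell}\le(q_1\cdots q_{\ell-1})^kq_\ell^{6k}$.

Let $j>\ell$ and condition on $\cW_{j-1}$. A sextuple counted by $Y_{\ell,j}$ extends one counted by $Y_{\ell,j-1}$, and the six words of the latter receive independent translations. Fix such a shorter sextuple, one of the $q_j^{6k}$ choices of six matrices from $M_j$, and the translations of the first three words. The $3r$ rows of the new layers of $B_1,B_2,B_3$ are then independent, each is uniform on a set of size $q_j$, and each must equal one of three given rows. As $6k-3r=3$, we get $\E Y_{\ell,j}\le3^{3r}q_j^3\,\E Y_{\ell,j-1}$. Since $m\le\Lambda$, the expected number of collisions in $\cW_m$ is at most $2^{O(\Lambda)}RQ^k$, where
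$$R=\max_{1\le\ell\le m}\ q_\ell^{5k}\prod_{j>\ell}q_j^{3-k}\ \ge1.$$

Choose a constant $K$ so that this expectation is at most $2^{K\Lambda}RQ^k$ and $\E|\cW_m|\ge2^{-K\Lambda}Q^k$. Keep each word independently with probability $p=2^{-2K\Lambda-1}/R$, and delete one word from each surviving collision. The expected number of words left is at least
$$p\,2^{-K\Lambda}Q^k-p^6\,2^{K\Lambda}RQ^k\ge\tfrac12p\,2^{-K\Lambda}Q^k.$$
Hence there is a $3$-union-free $r$-graph with at most $2^{O(\Lambda)}Q$ vertices and at least $2^{-O(\Lambda)}Q^k/R$ edges. It remains to choose the $d_j$ in terms of a large integer $d$.

For $k=3$, take $m=d$ and $d_1=\dots=d_m=d$. Then $Q=2^{d^3}$, $\Lambda=d^2$ and $R=2^{15d^2}$. We obtain at most $2^{d^3+O(d^2)}$ vertices and at least $2^{3d^3-O(d^2)}$ edges. Taking $d=(\log_2n)^{1/3}-O(1)$ gives the bound on $U_3(n,5)$.

For $k\ge4$, let $\theta=\sqrt{5k/(5k+1)}$ and $d_j=\lfloor d\theta^{j-1}\rfloor$, and let $m$ be the last index with $d_m\ge1$. Then $\Lambda=O(d)$. Since $0\le x^2-\lfloor x\rfloor^2\le2x$ for $x\ge0$, we have, uniformly for $0\le\ell\le m$,
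$$\sum_{j>\ell}d_j^2=(5k+1)d^2\theta^{2\ell}-O(d).$$
For $\ell=0$ this gives $\log_2Q=(5k+1)d^2-O(d)$. For $\ell\ge1$ the right side is at least $5kd_\ell^2-O(d)$, so $R=2^{O(d)}$ because $k-3\ge1$. Taking $d=\sqrt{(\log_2n)/(5k+1)}-O(1)$ gives at most $n$ vertices and at least $n^k2^{-O(d)}$ edges.
\end{proof}

We now prove the three lemmas.

\subsection{Proof of Lemma~\ref{lem:generic}}

\noindent Each of the finitely many requirements is a lower bound on the rank of a matrix, so it holds whenever a suitable minor is nonzero. A product of nonzero polynomials is nonzero at some integer point. It therefore suffices to meet each requirement separately, and for (i) this is clear.

For (ii), put $k'=k-|I_0|$. Choose $T_1,T_2,T_3\subseteq[k']$ with $|T_a|=k'-|I_a|$ whose union has size $\min\{k',\sum_a|T_a|\}$. Let the rows indexed by $I_0$ be the unit vectors indexed by $[k]\setminus[k']$, and let the rows indexed by $I_a$ be the unit vectors indexed by $[k']\setminus T_a$. The space in question is then the kernel of the sum map $\R^{T_1}\oplus\R^{T_2}\oplus\R^{T_3}\to\R^{k'}$. Its dimension is $\max\{0,\sum_a|T_a|-k'\}=\max\{0,2k'-\sum_a|I_a|\}$, as required. \qed

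\subsection{Proof of Lemma~\ref{lem:disjoint}}

\noindent Two words {\it agree} in part $i$ if they have the same vertex there, and in that case so do their prefixes. If two words have the same prefix of length $j-1$, then their $j$th layers differ by $Lu$ for some $k\times d_j$ matrix $u$. By Lemma~\ref{lem:generic}(i), $Lu$ has $k$ zero rows only if $u=0$. Looking at the first layer in which two words differ, we see that
\begin{equation}\label{eq:mds}
\text{two distinct words of $\cW_j$ agree in at most $k-1$ parts.}
\end{equation}

Given distinct $\alpha_1,\alpha_2,\alpha_3\in\cW_j$, partition $[r]$ as follows. Let $N_=$ be the set of parts in which all three agree, and $N_{\ne}$ the set in which no two agree. Let $N_a$ be the set in which $\alpha_a$ differs from the other two and these two agree. We claim that the overlap of the three words satisfies
\begin{equation}\label{eq:triangle}
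2|N_=|+|N_1|+|N_2|+|N_3|\le2k-2.
\end{equation}
Suppose not. Let $x_1,x_2,x_3$ be their layers at the first position where they are not all equal, and write
$$x_2-x_3=Lu_1,\qquad x_3-x_1=Lu_2,\qquad x_1-x_2=Lu_3.$$
Then $u_1+u_2+u_3=0$, and the rows of $Lu_a$ indexed by $N_=\cup N_a$ vanish. By \eqref{eq:mds}, $|N_=|+|N_a|\le k-1$. The space in Lemma~\ref{lem:generic}(ii) has dimension at most one here. Applying this to each column, we can write $u_a=v_a\lambda$, with column vectors $v_a\in\R^k$ summing to zero and a nonzero row vector $\lambda$.

No $v_a$ is zero. Indeed, if $v_1=0$, then $Lv_2=-Lv_3$ vanishes on $N_=\cup N_2\cup N_3$. This set has at least $(2k-1)-(k-1)=k$ elements, so $v_2=v_3=0$ and $x_1=x_2=x_3$. We can therefore choose a row vector $c\in\R^r$ with $cLv_a\ne0$ for all $a$. The points $cx_1,cx_2,cx_3$ are distinct and lie on a line with direction $\lambda$. But $x_1,x_2,x_3$ have the same Gram matrix, so these points have the same norm. A line meets a sphere in at most two points, and this proves \eqref{eq:triangle}.

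Now let $\cA,\cB$ be a $3$-collision. By \eqref{eq:mds}, $\cW_j$ is $2$-cover-free, so $|\cA|=|\cB|=3$ by Fact~\ref{fact:coll}. We rule out common words.

\paragraph{Case (1): $\cA=\{A,C,C'\}$ and $\cB=\{B,C,C'\}$.} In a part where $A$ and $B$ differ, their two vertices must be those of $C$ and $C'$, so $C$ agrees with $A$ or $B$. Thus every part contributes at least one to the overlap of $A,B,C$. The overlap is at least $r=2k-1$, contrary to \eqref{eq:triangle}.

\paragraph{Case (2): $\cA=\{A_1,A_2,C\}$ and $\cB=\{B_1,B_2,C\}$, with five distinct words.} Fix a part. If neither $A_1$ nor $A_2$ agrees with $C$ there, then each $A_a$ agrees with some $B_b$. Otherwise each $B_b$ agrees with some $A_a$. So the four pairs $(A_a,B_b)$ have at least $2r>4(k-1)$ agreements in total, contrary to \eqref{eq:mds}. \qed

\subsection{Proof of Lemma~\ref{lem:branch}}

\noindent Let $\cA,\cB$ be the collision, and let $\cA',\cB'\subseteq\cW_j$ be the corresponding sets of prefixes. They have the same union. If $\cA'\ne\cB'$, the six prefixes are distinct by Lemma~\ref{lem:disjoint}. So assume that $\cA'=\cB'$. We must show that $|\cA'|=1$.

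Suppose that $A$ is the only word of $\cA$ with prefix $\alpha$, and that $B\in\cB$ also has prefix $\alpha$. Every vertex of $B$ belongs to a word of $\cA$. Hence
\begin{equation}\label{eq:isolated}
\text{$A$ and $B$ agree in each part where $\alpha$ differs from all other members of $\cA'$.}
\end{equation}
If $|\cA'|=2$, such $A$ and $B$ exist, and the two members of $\cA'$ differ in at least $r-(k-1)=k$ parts. Then \eqref{eq:mds} gives $A=B$, contradicting Lemma~\ref{lem:disjoint}.

If $|\cA'|=3$, label the words so that $A_a\in\cA$ and $B_a\in\cB$ have prefix $\alpha_a$. Partition $[r]$ according to $\alpha_1,\alpha_2,\alpha_3$ as above. By \eqref{eq:isolated}, the distinct words $A_a$ and $B_a$ agree on $N_{\ne}\cup N_a$, so $|N_{\ne}|+|N_a|\le k-1$. By \eqref{eq:triangle},
\begin{equation}\label{eq:dual}
2|N_{\ne}|+\sum_a|N_a|=2r-\Big(2|N_=|+\sum_a|N_a|\Big)\ge2k.
\end{equation}
In each part outside $N_=$, the vertices of $B_1,B_2,B_3$ are a permutation of those of $A_1,A_2,A_3$. This is clear on $N_{\ne}$. In a part in $N_1$, say, $A_1$ and $B_1$ have the same vertex, and it differs from the vertices of the other four words. So $A_2,A_3$ and $B_2,B_3$ have the same set of vertices there, and two pairs that are equal as sets are equal as multisets.

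Take the first position at which $A_a$ and $B_a$ differ for some $a$. For each $a$, write the difference of their layers at this position as $Lu_a$. The rows of $Lu_a$ indexed by $N_{\ne}\cup N_a$ vanish. By the previous paragraph, $L(u_1+u_2+u_3)$ has at least $r-|N_=|\ge k$ zero rows, so $u_1+u_2+u_3=0$. Lemma~\ref{lem:generic}(ii) and \eqref{eq:dual} now give $u_1=u_2=u_3=0$, a contradiction. \qed

\section{Proof of Theorem~\ref{thm:two}}\label{sec:two}

\noindent Put $k=2s$ and $b=\binom{2s}s$. If two edges $A,B$ of a $3s$-graph share exactly $k$ vertices, their {\it split} is the split $\{A\setminus B,B\setminus A\}$ of the $k$-set $A\sd B$.

\subsection{The upper bound}

\noindent Let $\cH$ be a $2$-union-free $3s$-graph on $[n]$. As in \cite{FF86}, we use that a pair of edges $\{A,B\}$ is determined by $\{X,X'\}=\{A\setminus B,B\setminus A\}$. Indeed, suppose that both $Y$ and $Y'\ne Y$ occur as the intersection. Then $\{X\cup Y,X'\cup Y'\}$ and $\{X\cup Y',X'\cup Y\}$ form a collision. In particular, only $O(n^{k-2})$ pairs of edges share more than $k$ vertices. After deleting $O(n^{k-2})$ edges we may assume that there are none.

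Let $d(Y)$ be the degree of a $k$-set $Y$. There are $\sum_Y\binom{d(Y)}2$ pairs of edges sharing $k$ vertices, and their splits are distinct. For such a pair $A,B$, the set $A\sd B$ has degree zero, since an edge $C\supseteq A\sd B$ would give $C\cup A=C\cup B$. Each $k$-set has $b/2$ splits, so at least $\sum_Yd(Y)(d(Y)-1)/b$ of the $k$-sets have degree zero. Therefore
$$\binom nk\ge\sum_{Y:\,d(Y)\ge1}\left(1+\frac{d(Y)(d(Y)-1)}b\right)\ge\mu_s\sum_Yd(Y)=\mu_s\binom{3s}s|\cH|,$$
which is the required bound. \qed

\subsection{The lower bound}

\noindent To match this count, we need a fixed hypergraph in which all sets of the shadow have the optimal degree.

\begin{lemma}\label{lem:seed}
For all $s\ge1$ and $d\ge2$ there is a nonempty finite $2$-union-free $3s$-graph $\cF$ such that
\begin{itemize}
\item[(i)] two edges share at most $k$ vertices, and every member of $\sigma_k(\cF)$ lies in exactly $d$ edges;
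\item[(ii)] if $|A\cap B|=k$, then $A\sd B\notin\sigma_k(\cF)$, and the set $A\sd B$ determines the split of $A,B$.
\end{itemize}
\end{lemma}

Choose $d$ attaining $\mu_s$. We may take $d\ge2$, since $b\ge2$. Let $\cF$ be given by Lemma~\ref{lem:seed}, and let $\cS$ be the set of splits of pairs of its edges. With $\cJ=\sigma_k(\cF)$ we have $|\cJ|=\binom{3s}s|\cF|/d$ and $|\cS|\le\binom d2|\cJ|$, so $w\le\mu_s\binom{3s}s|\cF|$ in Lemma~\ref{lem:pack}. Construction~\ref{con:pack} with $e=4$ gives a $3s$-graph $\cH$ with
$$|\cH|\ge(1-\epsilon)\frac{\binom nk}{\mu_s\binom{3s}s}.$$
Any two edges of $\cH$ share at most $k$ vertices, so their symmetric difference has at least $k$ vertices. We show that $\cH$ has no $2$-collision. By Fact~\ref{fact:coll}, such a collision would have two edges on each side. If the two edges on one side belonged to the same $\cF_i$, then by (P1) the whole collision would lie in $\cF_i$, which is impossible.

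\paragraph{Case (1): $A\cup B=A\cup C$ with three distinct edges.} Here $B\sd C\subseteq A$. If $B,C\in\cF_i$, then $A$ has at least $k$ vertices in $V_i$, so $A\in\cF_i$. Hence the three edges lie in three different copies. They span at most $3s+|B\cap C|\le5s$ vertices, so their overlap is at least $4s=2k$. This contradicts (P2).

\paragraph{Case (2): $A\cup B=C\cup D$ with four distinct edges.} These edges span at most $6s$ vertices, so their overlap is at least $3k$. By (P2) they do not lie in four different copies. We may therefore assume that $A,C\in\cF_i$, and then $B,D\notin\cF_i$. The sets $A\cup C$, $B$, $D$ have overlap at least $|A\cup C|\ge2k$. By (P2) again, $B$ and $D$ lie in a common copy $\cF_j$.

Now $A\sd C\subseteq B\cup D$ and $B\sd D\subseteq A\cup C$. Both symmetric differences thus lie in $V_i\cap V_j$, which has at most $k$ vertices. So they are the same $k$-set. Since $A\setminus C\subseteq D$, it follows that $A\setminus C=D\setminus B$. Hence $A,C$ and $B,D$ have the same split, contrary to Lemma~\ref{lem:pack}(ii). This proves Theorem~\ref{thm:two}. \qed

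\subsection{Proof of Lemma~\ref{lem:seed}}

\noindent We need a finite group that retains two properties of a free product of cyclic groups. Groups with much stronger acyclicity properties, generated by involutions, are constructed in \cite{Otto}. For our purpose wreath products suffice.

\begin{lemma}\label{lem:group}
For every nonempty finite set $P$ and every $d\ge2$, there is a finite group $\Gamma$ generated by elements $g_x$, $x\in P$, of order $d$, with the following properties. Write $\Gamma_Q=\langle g_x:x\in Q\rangle$ for $Q\subseteq P$.
\begin{itemize}
\item[(i)] For each $Q\subseteq P$ there is an endomorphism $\rho_Q$ that fixes $g_x$ for $x\in Q$ and sends the other generators to $1$.
\item[(ii)] If $Q\cap Q'=\emptyset$, then no nontrivial element of $\Gamma_Q$ commutes with a nontrivial element of $\Gamma_{Q'}$.
\end{itemize}
\end{lemma}

\begin{proof}
We define finite groups $G_R$ with generators indexed by $R$, for $\emptyset\ne R\subseteq P$, by induction on $|R|$. For $|R|=1$, let $G_R$ be cyclic of order $d$. For $|R|\ge2$ and each ordered partition of $R$ into nonempty sets $Q,Q'$, form the regular wreath product $G_Q\wr G_{Q'}=(G_Q)^{G_{Q'}}\rtimes G_{Q'}$. It is generated by $G_{Q'}$ and the copy of $G_Q$ in the identity position, so it has a generator of order $d$ for each $x\in R$. Let $g_x$ be the tuple of these generators over all the partitions, and let $G_R$ be the group that the $g_x$ generate in the direct product.

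Let $\emptyset\ne R_0\subsetneq R$. The projections $G_R\to G_{R\setminus R_0}\wr G_{R_0}\to G_{R_0}$ preserve the generators indexed by $R_0$ and kill the others. We show by induction on $|R|$ that there is also a generator-preserving homomorphism $G_{R_0}\to G_R$. It is then injective, since the projection is a left inverse.

Consider a factor $G_Q\wr G_{Q'}$. By induction, the generators indexed by $R_0$ generate a copy of $G_{Q\cap R_0}\wr G_{Q'\cap R_0}$ in it, or a copy of $G_{R_0}$ if one of the two intersections is empty. Each of these groups is a generator-preserving image of $G_{R_0}$. So every relation of $G_{R_0}$ holds in every factor, and hence in $G_R$.

Take $\Gamma=G_P$. The composition $\Gamma\to G_Q\to\Gamma$ gives (i), the case $Q=\emptyset$ being trivial. For (ii) we may assume that $Q,Q'$ are nonempty. The map $\Gamma\to G_{Q\cup Q'}\to G_Q\wr G_{Q'}$ is injective on $\Gamma_Q$ and on $\Gamma_{Q'}$. In the wreath product, conjugation by a nontrivial element of $G_{Q'}$ moves a nontrivial element of $G_Q$ out of the identity position, so the two do not commute.
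\end{proof}

Since $\rho_Q\rho_{Q'}=\rho_{Q\cap Q'}$, we have $\Gamma_Q\cap\Gamma_{Q'}=\Gamma_{Q\cap Q'}$. Apply Lemma~\ref{lem:group} with $P=\binom{[3s]}s$. For $S\subseteq[3s]$, let $\Gamma(S)$ be generated by the $g_X$ with $X\cap S=\emptyset$, so that $\Gamma(S)=\bigcap_{i\in S}\Gamma(\{i\})$. Let $\cF$ be the $3s$-partite hypergraph with edges
$$F_g=\{(i,\,g\Gamma(\{i\})):i\in[3s]\},\qquad g\in\Gamma.$$
The edges $F_g$ and $F_{g'}$ agree in all parts of $S$ if and only if $g^{-1}g'\in\Gamma(S)$. This group is trivial when $|S|>k$ and has order $d$ when $|S|=k$. So the $F_g$ are distinct, and (i) holds.

Suppose that $F_{g_1}\cup F_{g_3}=F_{g_2}\cup F_{g_4}$, where repetitions are allowed. In each part the two pairs of vertices are equal as multisets. Hence there is a partition $[3s]=S\cup S'$ such that
$$x=g_1^{-1}g_2,\ \ x'=g_3^{-1}g_4\ \in\Gamma(S),\qquad y=g_2^{-1}g_3,\ \ y'=g_4^{-1}g_1\ \in\Gamma(S').$$
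We have $xyx'y'=1$, and the generating sets of $\Gamma(S)$ and $\Gamma(S')$ are disjoint. Applying the two corresponding endomorphisms gives $xx'=yy'=1$, so $x$ and $y$ commute. By Lemma~\ref{lem:group}(ii), either $x=x'=1$ or $y=y'=1$. In both cases $\{g_1,g_3\}=\{g_2,g_4\}$, so $\cF$ is $2$-union-free.

Finally, let $F_g$ and $F_{g'}$ share $k$ vertices, and let $X\in P$ be the set of parts in which they differ. Then $g^{-1}g'$ is a nontrivial power of $g_X$. The set $W=F_g\sd F_{g'}$ has two vertices in each part of $X$, so $W\notin\sigma_k(\cF)$. Suppose that another pair of edges gives a different split of $W$. An edge $F_f$ of that pair agrees with $F_g$ in some part $i\in X$ and with $F_{g'}$ in some part $i'\in X$. Then $g^{-1}g'=(g^{-1}f)(f^{-1}g')\in\Gamma(\{i\})\Gamma(\{i'\})$. The endomorphism $\rho_{\{X\}}$ kills both of these subgroups but fixes $g^{-1}g'$. This contradiction proves (ii). \qed

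\section{Concluding remarks}\label{sec:conclusion}

\paragraph{The exceptional cases.} For exceptional $(t,r)$ we now know that
$$n^{k-o(1)}\le U_{t+1}(n,r)\le\Big(\frac t{t+1}+o(1)\Big)F_t(n,r).$$
We have not been able to decide whether $U_{t+1}(n,r)=o(n^k)$. For $r=t+1$ this is the conjecture of F\"uredi and Ruszink\'o, and we expect the same answer for $U_3(n,2k-1)$. For $U_3(n,3)$, the collision used in Theorem~\ref{thm:main}(ii) consists of four triples on at most seven vertices, so the question is close to the open $(7,4)$-problem of Brown, Erd\H{o}s, and S\'os. Construction~\ref{con:layers} cannot give $\Omega(n^k)$ edges. By \eqref{eq:triangle} it has no three edges on at most $4k-2$ vertices, and Alon and Shapira \cite{AS} proved that such $(2k-1)$-graphs have $o(n^k)$ edges.

\paragraph{An exact value.} Delcourt and Postle \cite[Theorem 1.6]{DP2} proved that Steiner systems of arbitrarily large girth exist for all large admissible $n$. In particular, if $n$ is large and $\binom{7-i}{3-i}$ divides $\binom{n-i}{3-i}$ for $i=0,1,2$, then there is a $7$-graph with $\binom n3/35$ edges that satisfies \eqref{eq:girth}. Conversely, in a $3$-cover-free $7$-graph every edge has an own pair or $35$ own triples. Assign to an edge with an own pair the $n-2$ triples containing that pair, each with weight $1/3$, and to every other edge its own triples, each with weight $1$. No triple is used with total weight above $1$, so there are at most $\binom n3/35$ edges when $n\ge107$. Hence $U_4(n,7)=\binom n3/35$ for all large admissible $n$.

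\paragraph{The case $U_2(n,r)$.} After Theorem~\ref{thm:two}, the leading constant is still unknown for $r=3s+1$ with $s\ge2$ and for $r=3s+2$. The latter family starts with $r=2$, which is the problem of finding the maximum size of a graph of girth at least five.

\end{document}
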